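# Self-calibrating the Quadratic-mode Amplitude Coupling with the Inspiral

Claude

*Autonomous unpublished manuscript*

## Abstract

The coupling of the $220\times220$ quadratic mode to its parent is a complex number fixed by the remnant spin. Its first direct measurement, in GW250114, constrains only the modulus and is conditional on an assumed distance and inclination. Here, we show that the inspiral of the same event supplies the missing calibration. A cross-ratio of the $m=2$ and $m=4$ signals before and after merger gives both the modulus and the phase of the coupling. Distance and orientation cancel, apart from a known angular factor that we estimate to vary by at most 3% for GW250114, where the existing estimator varies by up to 55%. No merger model is used, and the linear $440$ amplitude is free. We construct confidence regions with guaranteed coverage at every signal-to-noise ratio and prove that they reach the Cramér–Rao bound for loud signals. For events with known quadrupole parameters, we also derive an exact catalog test and the limit on its precision. The results are analytic, and no strain data are analyzed.

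## 1. Introduction

The remnant of a binary black hole merger radiates quasi-normal modes (QNMs) whose frequencies depend on its mass and spin (Berti et al. 2009). Pairs of these modes drive quadratic QNMs, which have been identified in numerical relativity (Mitman et al. 2023; Cheung et al. 2023). Perturbation theory now predicts both the modulus and the phase of their coupling coefficients (Khera et al. 2025; Khera & Yang 2026), and waveform models have begun to use these predictions (Crescimbeni & Carullo 2026).

The high signal-to-noise ratio (SNR) of GW250114 (Abac et al. 2025) has allowed two observational tests. Yang et al. (2026) fitted its ringdown and found $|\mathcal R|=0.216^{+0.090}_{-0.092}$ for the $220\times220$ coupling, starting five remnant masses after the peak. They fixed the distance, inclination and polarization angle. Their fiducial model omits the $440$ mode, and including it widens the result to $0.220^{+0.144}_{-0.130}$. Wang et al. (2026) sampled the extrinsic parameters and obtained a Bayes factor of 62 for a bundle of ten quadratic modes. Their test takes the merger and the remaining ringdown content from a numerical-relativity surrogate, and it rescales the bundle by a real factor. The recent detectability framework of Redondo-Yuste et al. (2026) again fixes the extrinsic parameters. We know of no method that measures the complex coupling while leaving both the source geometry and the linear amplitudes free.

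Here, we give such a method and determine its precision. The inspiral $(4,4)$ harmonic reaches the detectors with the same geometric factor as the quadratic mode, so one can calibrate the other.

Several ingredients are known. The relative angular dependence of the harmonics is discussed by Mills & Fairhurst (2021). Lasky et al. (2016) used higher harmonics to fix the sign of the memory, and Forteza et al. (2023) proposed an amplitude–phase test for linear QNMs. The inspiral $(4,4)$ harmonic also enters the analysis of Wang et al. (2026) through their waveform model. Our statistical tools are adapted from Fieller (1954), Berger & Boos (1994), Chaudhuri & Zivot (2011), Kleibergen (2002) and Bickel & Ritov (1987). The new results are the cross-ratio, the merger-independent measurement built on it, and the resulting precision limits.

Section 2 describes the signal and derives the cross-ratio. Section 3 defines the inference. Section 4 establishes its properties and estimates its performance for GW250114, and Section 5 discusses the limitations.

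## 2. Ringdown model

We consider a nonprecessing, quasi-circular binary and keep the $|m|=2,4$ harmonics. Odd $m$ vanishes for equal masses and spins. In geometric units,

$$
h_+-ih_\times=\frac{M_z}{D_L}\sum_{\ell m}h_{\ell m}(t)\,Y_{\ell m}(\iota)\,e^{im\varphi},
\tag{1}
$$

where $M_z$ is the redshifted remnant mass and $Y_{\ell m}$ is the spin $-2$ harmonic at zero azimuth. Since $Y_{22}=\sqrt{5/4\pi}\cos^4(\iota/2)$ and $Y_{44}=3\sqrt{7/\pi}\sin^2(\iota/2)\cos^6(\iota/2)$,

$$
\frac{Y_{44}}{Y_{22}}=\kappa\sin^2\iota,\qquad \kappa=\tfrac32\sqrt{7/5}.
\tag{2}
$$

This ratio is unchanged by $\iota\to\pi-\iota$.

A detector records $h=\mathrm{Re}[F(h_+-ih_\times)]$, where $F=F_++iF_\times\propto e^{-2i\psi}$ and $\psi$ is the polarization angle. Let $u=\cos\iota$ and $H_m(t,u)=\sum_\ell h_{\ell m}Y_{\ell m}/Y_{mm}$. We use $h_{\ell,-m}=(-1)^\ell\bar h_{\ell m}$ and $Y_{\ell,-m}(\iota)=(-1)^\ell Y_{\ell m}(\pi-\iota)$, and conjugate the $m<0$ terms inside the real part. Equation (2) then gives

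$$
h=\mathrm{Re}\left\{C\left[\langle H_2\rangle+\zeta\langle H_4\rangle\right]\right\},
\tag{3}
$$

$$
C=\frac{M_z}{D_L}e^{2i\varphi}\left[FY_{22}(\iota)+\bar FY_{22}(\pi-\iota)\right],
\qquad
\zeta=\kappa\sin^2\iota\;e^{2i\varphi}.
\tag{4}
$$

Here $\langle H\rangle=(1-p)H(t,u)+pH(t,-u)$, and $p$ is the second term in the bracket of Eq. (4) divided by the whole bracket. The factor $C$ differs between detectors. The factor $\zeta$ is common to all detectors and to all stages of the signal.

During the inspiral, $t\le t_a$, we write $\langle H_2\rangle=\Gamma_2h_{22}$ and $\langle H_4\rangle=\Gamma_4h_{44}$. During the ringdown, $t\ge t_0$,

$$
\langle H_2\rangle=A\,\Gamma_P\,e^{-i\omega t}+\cdots,\qquad
\langle H_4\rangle=\mathcal RA^2\,\Gamma_Q\,e^{-2i\omega t}+\sum_jB_j\Gamma_je^{-i\omega_jt}.
\tag{5}
$$

The parent has amplitude $A$ and complex frequency $\omega=\omega_{220}$, and the dots denote other $m=2$ modes. The sum contains the $440$ mode and any other $m=4$ modes one wishes to admit, all with free amplitudes. Our $\mathcal R$ is the complex conjugate of the ratio of Yang et al. (2026), who use the opposite time convention. Each $\Gamma$ is an angular pattern divided by $Y_{mm}$ and averaged as in Eq. (3). All of them equal one if only $\ell=m$ is kept.

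The four observed complex amplitudes are

$$
I_2=C\,\Gamma_2h_{22},\quad I_4=C\zeta\,\Gamma_4h_{44},\quad
P=CA\,\Gamma_P,\quad Q=C\zeta\,\mathcal RA^2\,\Gamma_Q .
$$

With $r=h_{44}/h_{22}^2$ evaluated at the same inspiral time as $I_2$ and $I_4$, they satisfy

$$
\boxed{\;r\,\frac{Q\,I_2^2}{P^2I_4}=\mathcal R\,\mathcal G,\qquad
\mathcal G=\frac{\Gamma_Q\Gamma_2^2}{\Gamma_P^2\Gamma_4}.\;}
\tag{6}
$$

The factors $C$, $\zeta$ and $A$ have canceled exactly. The identity is therefore independent of the distance, the azimuth, the time origin, any constant detector gain and the merger dynamics. Inclination and polarization angle enter only through $\mathcal G$, which equals one in the $\ell=m$ approximation.

The calibrator $r$ follows from post-Newtonian theory (Appendix). For a nonspinning binary with redshifted total mass $M$, symmetric mass ratio $\nu$ and orbital velocity $v$,

$$
r=\frac{M_z}{M}\,\frac{5(1-3\nu)}{9\sqrt{7\pi}\,\nu}\,\left[1+O(v^2)\right].
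$$

For equal masses,

$$
r=0.1185\,\frac{M_z}{M}\left[1+0.176\,v^2+1.770\,i\,v^3-0.793\,v^4+O(v^5)\right].
\tag{7}
$$

The leading term is independent of frequency. The displayed real corrections stay below 1% for $v^2\le0.2$, which is a quadrupole frequency of about 80 Hz for GW250114. Aligned spins first enter at order $v^3$. A more accurate inspiral model can replace Eq. (7) without changing the arguments below.

## 3. Analysis setup

We discard the samples with $t_a<t<t_0$, where both times are fixed in advance. The remaining network data are whitened with their full noise covariance, including correlations across the gap. For Gaussian noise this gives $d=\mu+n$, where $n$ is a standard normal vector and

$$
\mu=\mu_2(\theta)+\mathrm{Re}\Big[\zeta\,(g_I+\mathcal R\,g_Q)+\sum_jb_jg_j\Big].
\tag{8}
$$

The vector $\mu_2$ is the whitened $m=2$ signal. The complex templates $g_I$, $g_Q$ and $g_j$ are the whitened forms of $C\Gamma_4h_{44}$ on the inspiral segment and of $CA^2\Gamma_Qe^{-2i\omega t}$ and $C\Gamma_je^{-i\omega_jt}$ on the ringdown segment. We assume that their real and imaginary parts are linearly independent.

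The templates depend on the quadrupole parameters $\theta$. These are the progenitor and remnant masses and spins, the $m=2$ ringdown amplitudes, and the arrival time and factor $C$ at each detector. They also include $u$ and $p$ when the $\Gamma$ are kept. We treat $\zeta$ and $b_j=\zeta B_j$ as free complex numbers.

For a trial point $\vartheta=(\mathcal R,\theta,\zeta,b)$, we split data space into three orthogonal parts:

- $\mathcal N$ is spanned by the derivatives of $\mu$ with respect to every parameter except $\mathcal R$.
- $\mathcal E$ is spanned by $\mathrm{Re}\,g_Q$ and $\mathrm{Im}\,g_Q$ after projecting out $\mathcal N$. We assume it is two-dimensional.
- $\mathcal Z$ is the remainder.

Let $\Pi$ denote orthogonal projection and $e=d-\mu(\vartheta)$. We accept $\vartheta$ if

$$
\|\Pi_{\mathcal E}e\|^2\le q\equiv-2\ln\alpha,\qquad
\|\Pi_{\mathcal N}e\|^2\le\chi^2_{\dim\mathcal N,\,1-\beta},\qquad
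\|\Pi_{\mathcal Z}e\|^2\le\chi^2_{\dim\mathcal Z,\,1-\beta},
\tag{9}
$$

where $\chi^2_{k,1-\beta}$ is the $1-\beta$ quantile with $k$ degrees of freedom. The first condition tests the coupling. The other two, with small $\beta$, confine the remaining parameters. The confidence region $\mathcal C$ consists of the values of $\mathcal R$ at accepted points.

## 4. Results

**Why a calibrator is needed.** *Without the $m=4$ signal preceding the ringdown, no network can distinguish $\mathcal R$ from $-\mathcal R$. For a single detector or a coaligned network, with $\Gamma=1$, every $\mathcal R'$ satisfying $|\mathcal R'|>|\mathcal R|\sin^2\iota>0$ gives exactly the same data as $\mathcal R$.*

The remaining data depend on $\zeta$ and $\mathcal R$ only through their product. Shifting both $\psi$ and $\varphi$ by $\pi/2$ preserves every $C$ and $p$ and reverses $\zeta$, which proves the first statement.

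For the second, choose $\iota'\ne\pi/2$ and $\varphi'$ such that $\zeta'=\zeta\mathcal R/\mathcal R'$. This is possible because $0<|\zeta'|<\kappa$. As $\psi'$ varies, the bracket in Eq. (4) traces an ellipse around the origin. We can therefore choose $\psi'$ and $D_L'$ to reproduce $C$.

For such a network, even perfect knowledge of the quadrupole waveform gives no upper limit on $|\mathcal R|$ and no information on its phase. Equation (6) recovers both whenever $I_4\neq0$.

**Coverage and efficiency.** *The region $\mathcal C$ contains the true complex coupling with probability at least $(1-\alpha)(1-\beta)^2$. This holds at every SNR and for every distance, orientation and set of linear amplitudes. At high SNR, $\mathcal C$ lies inside the Cramér–Rao ellipse of model (8).*

At the true point, $e=n$. The three quantities in Eq. (9) are then independent chi-squared variables, so the true point is accepted with probability $(1-\alpha)(1-\beta)^2$. This proves the coverage statement.

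The efficiency statement requires the usual regularity. We assume that $\mu$ is twice continuously differentiable and one-to-one on a compact parameter set, with a Jacobian of full rank at the true point $\vartheta_*$. Write $d=\mu(\vartheta_*)+\epsilon n$, replace $e$ by $e/\epsilon$ in Eq. (9), and let $\epsilon\to0$ at fixed $n$.

Adding the three conditions shows that every accepted point has $\|\mu(\vartheta)-\mu(\vartheta_*)\|=O(\epsilon)$. Regularity then gives $\vartheta-\vartheta_*=O(\epsilon)$ and $\Pi_{\mathcal E}=\Pi_*+O(\epsilon)$, where $\Pi_*$ is the projector at $\vartheta_*$. Regard $\mathcal R$ as a real two-vector and put $L=\partial\mu/\partial\mathcal R$. Because $\Pi_*$ annihilates all the other derivatives of $\mu$,

$$
\Pi_{\mathcal E}\,e/\epsilon=\Pi_*\left[n-L(\mathcal R-\mathcal R_*)/\epsilon\right]+O(\epsilon).
$$

The first condition in Eq. (9) thus implies

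$$
(\mathcal R-\hat{\mathcal R})^{T}\mathsf F\,(\mathcal R-\hat{\mathcal R})\le q+O(\epsilon),
\qquad \mathsf F=L^T\Pi_*L/\epsilon^2,
\tag{10}
$$

where $\hat{\mathcal R}=\mathcal R_*+\mathsf F^{-1}L^T\Pi_*n/\epsilon$ has covariance $\mathsf F^{-1}$. Since $\Pi_*L=(1-\Pi_{\mathcal N})L$, the matrix $\mathsf F$ is the Fisher information for $\mathcal R$ with all other parameters marginalized. Equation (10) is therefore the Cramér–Rao ellipse at level $1-\alpha$.

**Known quadrupole parameters.** The quadrupole is much louder than the $m=4$ signal, so it is useful to consider $\theta$ as known. The spaces $\mathcal N$ and $\mathcal E$ then depend only on $\mathcal R$, and the $m=4$ signal of a trial point lies in $\mathcal N$. The single condition

$$
T(\mathcal R)=\|\Pi_{\mathcal E}(d-\mu_2)\|^2\le q
$$

has coverage exactly $1-\alpha$.

*This test is optimal at every SNR, in the sense of average power.* Take any null signal $\mu_0$ and the alternatives $\mu_0+\varrho\,\hat e$, with $\hat e$ uniform on the unit circle of $\mathcal E$. The averaged likelihood ratio is $e^{-\varrho^2/2}I_0(\varrho\sqrt T)$, where $I_0$ is a modified Bessel function. It increases with $T$. By the Neyman–Pearson lemma, no test that has level $\alpha$ for all $\zeta$ and $b$ has greater average power.

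The region often has a closed form. Let $X$ and $Y$ be the least-squares estimates of $\zeta$ and $\zeta\mathcal R$, with the $b_j$ fitted simultaneously. Suppose their errors are independent and isotropic, with standard deviations $\sigma_X$ and $\sigma_Y$ per real component. Then

$$
T=\min_\zeta\left[\frac{|X-\zeta|^2}{\sigma_X^2}+\frac{|Y-\zeta\mathcal R|^2}{\sigma_Y^2}\right]
=\frac{|Y-\mathcal RX|^2}{\sigma_Y^2+|\mathcal R|^2\sigma_X^2}.
$$

If $\Delta=|X|^2-q\sigma_X^2>0$, completing the square gives the disc

$$
\left|\mathcal R-\frac{Y\bar X}{\Delta}\right|^2\le\frac{q\,(\sigma_X^2|Y|^2+\sigma_Y^2\Delta)}{\Delta^2}.
\tag{11}
$$

If $\Delta\le0$, the calibrator is undetected and the region is unbounded. Any valid procedure for a ratio must allow this outcome (Gleser & Hwang 1987).

Define the effective SNRs $\rho_I=|\zeta|/\sigma_X$ and $\rho_Q=|\zeta\mathcal R|/\sigma_Y$. For loud signals, Eq. (11) gives the error per real component

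$$
\frac{\sigma_{\mathcal R}}{|\mathcal R|}=\sqrt{\frac1{\rho_Q^2}+\frac1{\rho_I^2}}.
\tag{12}
$$

Compared with knowing the true geometry, self-calibration costs a factor $(1+\rho_Q^2/\rho_I^2)^{1/2}$.

**Combining events.** We keep the assumptions leading to Eq. (11). Write $\mathcal R=\lambda\mathcal R_{\rm ref}(\chi_f)$, where $\mathcal R_{\rm ref}$ is the prediction at remnant spin $\chi_f$ and the complex number $\lambda$ is shared by all events. Each event provides

$$
x=X/\sigma_X=z+\text{noise},\qquad y=Y/\sigma_Y=\lambda cz+\text{noise}.
$$

Here $z=\zeta/\sigma_X$ is unknown, $c=\mathcal R_{\rm ref}\,\sigma_X/\sigma_Y$ is known, and each real noise component has unit variance. For a trial $\lambda$, set $k=\lambda c$ and define

$$
s=\frac{y-kx}{\sqrt{1+|k|^2}},\quad
\tau=\frac{x+\bar ky}{\sqrt{1+|k|^2}},\quad
\xi=z\sqrt{1+|k|^2},\quad
\gamma=\frac{c}{1+|k|^2}.
$$

The map $(x,y)\to(s,\tau)$ is unitary. At the true $\lambda$, the variable $s$ is pure noise and $\tau$ is $\xi$ plus independent noise.

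*For any weights $w_i$ built from the $\tau_i$ and $c_i$, not all zero, the statistic*

$$
K(\lambda)=\frac{\left|\sum_i\bar w_is_i\right|^2}{\sum_i|w_i|^2}
\tag{13}
$$

*is exactly $\chi^2_2$ at the true $\lambda$, for any number of events and any $z_i$.* This follows by conditioning on the $\tau_i$, which fixes the weights and leaves the $s_i$ standard normal. The set $K\le q$ is therefore an exact confidence region that needs no population model.

Now let $N$ events be independent draws from a population with bounded $(c,z)$. Define $\hat\xi=\mathbb E[\xi\mid\tau,c]$ and $J=\mathbb E|\gamma\hat\xi|^2$. *If the population is unknown, the Cramér–Rao bound on each real component of $\lambda$ is a variance of $1/(NJ)$. The weights $w=\gamma\hat\xi$ attain it against nearby alternatives.*

To obtain the bound, consider the family of populations in which $\lambda\to\lambda+\delta$ is accompanied by $z\to z(1-\bar k\gamma\delta)$. To first order, the mean of $(x,y)$ changes by $z\gamma\delta\,(-\bar k,1)$. This leaves $\tau$ unchanged and gives $s$ the mean $\gamma\xi\delta$. The score at known $\xi$ is $\mathrm{Re}(\bar s\gamma\xi\delta)$, and its expectation given the data is $\mathrm{Re}(\bar s\gamma\hat\xi\delta)$. The latter has variance $J|\delta|^2$. An estimator that is locally unbiased for all populations is so for this family, and hence obeys the bound.

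For attainment, let the true value be $\lambda+\delta$. Then $s_i$ equals $\gamma_i\xi_i\delta$ plus noise independent of $\tau_i$. Conditionally on the $\tau_i$, $c_i$ and $z_i$, the statistic $K$ is noncentral $\chi^2_2$ with noncentrality

$$
|\delta|^2\,\frac{\left|\sum_i\bar w_i\gamma_i\xi_i\right|^2}{\sum_i|w_i|^2}.
\tag{14}
$$

Take $w=\gamma\hat\xi$ and hold $N|\delta|^2$ fixed as $N\to\infty$. The mean of $\tau$ shifts by $O(\delta)$, and $\hat\xi$ is bounded and Lipschitz in $\tau$. By the law of large numbers, both sums divided by $N$ tend to $J$. The noncentrality tends to $NJ|\delta|^2$, as the bound requires. Weights computed from a wrong population lose power but preserve coverage.

The information $J$ has a simple range. The quadrupole cannot reveal the sign of $\zeta$, so an isotropic population is symmetric under $z\to-z$. *For such events with given $\rho_I$ and $\rho_Q$,*

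$$
\frac{\rho_I^2\rho_Q^2}{2+\rho_I^2+\rho_Q^2}\;\le\;|\lambda|^2J\;\le\;\frac{\rho_I^2\rho_Q^2}{\max(1,\rho_I^2+\rho_Q^2)}.
\tag{15}
$$

To prove this, put $\rho^2=|\xi|^2=\rho_I^2+\rho_Q^2$, so that $|\lambda\gamma|^2=\rho_I^2\rho_Q^2/\rho^4$. We have $\mathbb E[\bar\tau\hat\xi]=\rho^2$ and $\mathbb E|\tau|^2=2+\rho^2$. The Cauchy–Schwarz inequality then gives $\mathbb E|\hat\xi|^2\ge\rho^4/(2+\rho^2)$, which is the lower bound. By Eq. (14), the simple weights $w=\gamma\tau$ already achieve it.

For the upper bound, reveal $\xi$ up to its sign. By Jensen's inequality this cannot decrease $\mathbb E|\hat\xi|^2$. Now $|\hat\xi|=\rho\,|\tanh\rho U|\le\rho$, where $U$ is the component of $\tau$ along the revealed axis. The density of $U$ relative to a standard normal is $e^{-\rho^2/2}\cosh\rho U$. With $\mathbb E_0$ the standard normal average, $|\tanh\rho U|\le\rho|U|$ gives

$$
\mathbb E|\hat\xi|^2\le\rho^2e^{-\rho^2/2}\,\mathbb E_0[\rho U\sinh\rho U]=\rho^4 .
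$$

Hence $\mathbb E|\hat\xi|^2\le\min(\rho^2,\rho^4)$, which completes the proof.

The two sides of Eq. (15) differ by at most a factor of three. Coherent stacking with known geometry (cf. Yang et al. 2017) would yield $\rho_Q^2$ per event. Equation (15) shows that faint events instead contribute at fourth order in their amplitude. For Euclidean counts, $dN\propto\rho^{-4}d\rho$ at fixed $\rho_Q/\rho_I$, the total information from arbitrarily faint events is finite, although $\sum\rho_Q^2$ diverges.

**Estimates for GW250114.** The following numbers are approximate, and none of the results above relies on them. Yang et al. (2026) vary the inclination over $0.62$–$0.88$ rad. At fixed distance, their estimator scales approximately as $Y_{22}^2/Y_{44}\propto\cot^2(\iota/2)$. If the distance is instead adjusted to preserve $C$, it scales as $1/\sin^2\iota$. The cross-ratio changes only through $\mathcal G$, which is estimated in the Appendix.

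| Inferred modulus relative to $\iota=0.76$ | $\iota=0.62$ | $\iota=0.88$ |
|---|---|---|
| Fixed distance | 1.55 | 0.72 |
| Distance fitted to the quadrupole | 1.41 | 0.80 |
| Cross-ratio, Eq. (6) | within 3% | within 3% |

To estimate the statistical cost, we divide their reference coupling $0.164$ by their error $0.09$, which gives $\rho_Q\approx1.8$ without the $440$ mode. For complex exponentials in white noise, projecting out that mode multiplies $\rho_Q$ by

$$
\frac{|2\omega-\omega_{440}|}{|2\omega-\bar\omega_{440}|}\approx0.45,
$$

where we used $M_z\omega\approx0.524-0.082i$ and $M_z\omega_{440}\approx1.137-0.086i$ at $\chi_f=0.68$. This leaves $\rho_Q\approx0.8$.

The $(4,4)$ SNR of the whole event is $3.6^{+1.4}_{-1.5}$ (Abac et al. 2025). We have not computed its inspiral part. If $\rho_I$ lies between 2 and 3, the cost factor in Eq. (12) is about 1.04–1.08 with the $440$ mode free, and 1.17–1.35 without it. This factor is independent of distance, so it also applies to louder copies of the event. At the actual SNR, the wider exact region of Eq. (9) or (11) must be used.

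## 5. Discussion

We have shown that the complex $220\times220$ coupling can be measured without assuming the distance, the orientation, the merger waveform or the linear $m=4$ amplitudes. This removes the conditioning on extrinsic parameters in Yang et al. (2026) and adds the phase as a second test of general relativity. It also avoids the reliance of Wang et al. (2026) on simulated ringdown amplitudes. The confidence region is valid at every SNR and asymptotically efficient. Equations (13) and (15) extend the test to a catalog and limit what a catalog can achieve.

We do not report a new value of $\mathcal R$ for GW250114. That requires applying Eq. (9) to the strain. With $\rho_Q\approx0.8$, the region for this event alone will be wide, and the benefit is that its coverage does not depend on a chosen geometry. Third-generation detectors will reduce the statistical error, whereas an error in a fixed inclination would remain.

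Three limitations apply.

1. Coverage assumes Gaussian noise and a correct model on both retained segments. Precession, eccentricity and errors in $r$ or $\Gamma_Q$ are not covered unless they are parametrized in $\theta$.
2. Every significant $m=4$ ringdown component must appear in Eq. (5). Wang et al. (2026) find that products of overtones matter at early times. They can be included with free amplitudes, at the price of a smaller $\rho_Q$.
3. The catalog results assume known quadrupole parameters and independent, isotropic amplitude errors. Our efficiency bounds also treat $\zeta$ as free, so a network that resolves both polarizations well could do better by also using its own constraint on $\zeta$.

## Appendix

**The calibrator.** For nonspinning binaries (Kidder 2008; Blanchet et al. 2008),

$$
h_{\ell m}=-8\sqrt{\pi/5}\;\frac{M}{M_z}\,\nu v^2\,\hat H_{\ell m}\,e^{-im\Phi},
$$

where $\Phi$ is the orbital phase. We use the overall sign of Kidder (2008). The opposite convention reverses $r$ and $\mathcal R$ together. The amplitudes are

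$$
\hat H_{22}=1+a_2v^2+2\pi v^3+a_4v^4+O(v^5),
$$

$$
\hat H_{44}=-\tfrac89\sqrt{\tfrac57}\,(1-3\nu)\,v^2\left[1+a_2'v^2+(4\pi+ia_3')v^3+a_4'v^4+O(v^5)\right],
$$

with

$$
a_2=\frac{55\nu-107}{42},\qquad
a_4=-\frac{2173}{1512}-\frac{1069\nu}{216}+\frac{2047\nu^2}{1512},
$$

$$
(1-3\nu)a_2'=-\frac{593}{110}+\frac{1273\nu}{66}-\frac{175\nu^2}{22},\qquad
a_3'=8\ln2+\frac{1193\nu-336}{40(1-3\nu)},
$$

$$
(1-3\nu)a_4'=\frac{1068671}{200200}-\frac{1088119\nu}{28600}+\frac{146879\nu^2}{2340}-\frac{226097\nu^3}{17160}.
$$

The orbital phase and the real $v^3$ tail terms cancel in $h_{44}/h_{22}^2$. The bracket in Eq. (7) is

$$
1+(a_2'-2a_2)v^2+ia_3'v^3+\left[a_4'-2a_4-a_2^2-2a_2(a_2'-2a_2)\right]v^4 .
$$

At $\nu=1/4$, we have $a_2=-2.2202$, $a_4=-2.5898$, $a_2'=-4.2644$, $a_3'=1.770$ and $a_4'=-1.8253$. These values give Eq. (7).

**The angular factor.** We estimate $\mathcal G$ to first order in $v^2$ and in the spheroidicity $c_j=\chi_fM_z\omega_j$. Substituting $S=Y_{mm}\Gamma$ in the spin $-2$ spheroidal equation (Berti et al. 2006) gives, at first order,

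$$
(1-u^2)\Gamma''+[4-2(m+1)u]\,\Gamma'+4c_ju+\delta\Lambda=0,
$$

where $\delta\Lambda$ is the eigenvalue shift. The regular solution is linear in $u$, with slope $2c_j/(m+1)$. Following Yang et al. (2026), we use the $440$ spheroidal harmonic for the quadratic mode.

For equal masses, the inspiral polarizations of Blanchet et al. (2008) give $\Gamma_2=1+v^2(u^2+2u)/12$ and $\Gamma_4=1+v^2(u^2+u)/5$, up to $O(v^2)$ terms independent of $u$. For $p=0$, therefore,

$$
\frac{\partial\ln\mathcal G}{\partial u}\simeq\frac25c_{440}-\frac43c_{220}+\frac{v^2(2-u)}{15}
\approx-0.17+0.05i+\frac{v^2(2-u)}{15}.
$$

Its modulus is at most about $0.18$ for $0\le u\le1$ and $v^2\le0.2$. The inclinations in the table change $u$ by at most $0.09$, and hence $\mathcal G$ by about 1.6%.

The second helicity replaces $u$ by $u(1-2p)$ in the dominant, linear terms. Equation (4) gives $|p|\le\tan^4(\iota/2)/[1-\tan^4(\iota/2)]\le0.052$ over this range, which contributes about 1.2% more. Together these give the 3% quoted in Section 4.
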